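\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathbb P^1}
\newcommand{\Orb}{\mathcal O}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{An elementary proof of Pakovich's theorem\\
on mutually semiconjugate rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce Pakovich's description of mutually semiconjugate rational functions
directly from the L\"uroth theorem and the Riemann--Hurwitz formula, without the
Ritt theorem on commuting functions or the classification of Latt\`es maps.
\end{abstract}

\section{Introduction}

Consider two complex rational functions $A$ and $B$, each of degree at least two.
A \emph{semiconjugacy from $B$ to $A$} is a non-constant rational function $X$
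for which the square
\[
\begin{CD}
\CP @>B>> \CP\\
@VV X V @VV X V\\
\CP @>A>> \CP
\end{CD}
\]
is commutative. Its existence forces $\deg A=\deg B$. If there are
semiconjugacies in both directions, $A$ and $B$ are \emph{mutually
semiconjugate}.

The basic example is the pair $U\circ V$, $V\circ U$, with the semiconjugacies
$U$ and $V$. Replacing $U\circ V$ by $V\circ U$ is called an \emph{elementary
transformation}, and $A\sim B$ means that finitely many such replacements lead
from $A$ to $B$. Conjugation by a M\"obius transformation is the case
$\deg U=1$. Semiconjugacies can be composed, so functions with $A\sim B$ are
mutually semiconjugate. Pakovich proved the following converse
(\cite{mut}, Theorem 1.1), and showed that the exception in it does occur
(\cite{mut}, Section 4).

\begin{theorem}\label{main}
Suppose that rational functions $A$ and $B$ of degree at least two are mutually
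semiconjugate and $A\not\sim B$. Then $A:\Orb_1\to\Orb_1$ and
$B:\Orb_2\to\Orb_2$ are covering maps for some orbifolds $\Orb_1$, $\Orb_2$ on
$\CP$, both of signature $(2,2,2,2)$.
\end{theorem}

The proof in \cite{mut}, which is the only one we know of, rests on a deep
theorem of Ritt \cite{r}: commuting rational functions without a common iterate
are self-coverings of an orbifold (for later proofs and extensions see
\cite{e}, \cite{fin}, \cite{nz}). It is applied to $A$ and the composition of the
two semiconjugacies. The case of a common iterate is then settled by two
irreducibility lemmas from \cite{rev}. In the other case powers, Chebyshev
polynomials, and Latt\`es maps are treated one after another, the last by means of
universal coverings and Milnor's classification (\cite{mil}, Theorem 5.2).

The proof given here needs none of these results. Its main step is a count of
preimages. Call a semiconjugacy $X$ from $B$ to $A$ \emph{primitive} if
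$\C(X,B)=\C(z)$. For such $X$ the function $w(z)=\#X^{-1}(z)/\deg X$ turns out to
satisfy
\[
0\le w(A(z))\deg_zA-w(z)\le\frac{2\deg A-2}{\deg X},
\]
where $\deg_z$ is the local degree. Under the hypotheses of Theorem \ref{main}
there are primitive semiconjugacies to $A$ of arbitrarily large degree. In the
limit the right side disappears, and what is left says that $A$ is a self-covering
of the orbifold with ramification function $1/w$. The same holds for $B$. A single
argument with an invariant differential then excludes the five possible signatures
other than $(2,2,2,2)$.

Several ideas are borrowed. Reducing a functional equation by the L\"uroth theorem
and then studying ramification goes back to Ritt \cite{r}. For semiconjugacies
this was done by Pakovich \cite{semi}, and Lemma \ref{red}(a) is his reduction
with the degree kept track of. The statement of Theorem \ref{lim} can be derived
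from the theory of minimal holomorphic maps between orbifolds (\cite{semi},
Theorem 6.1, and \cite{gl}, Theorem 1.2), and a finer description of the fibers
counted in Lemma \ref{count} is given in \cite{br}, Theorem 1.1. Theorem
\ref{rig} is a variant of a result in Section 2 of \cite{mut}, and the role played
in its proof by fixed points of maximal ramification comes from \cite{mil} and
\cite{mut}. The invariant differential is the algebraic form of the classical flat
orbifold metric (see \cite{mil}). An argument close to that of Lemma \ref{cov}
appears, for commuting maps, in Section 5 of \cite{nz}. What we have not seen
elsewhere is the construction of the orbifold as a limit of preimage counts.

The second section deals with the case where $A$ and $B$ are already known to be
self-coverings of orbifolds. The third section reduces Theorem \ref{main} to this
case.

\section{Orbifolds and invariant differentials}

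An \emph{orbifold} $\Orb$ on $\CP$ is given by a ramification function
$\nu:\CP\to\{1,2,\dots,\infty\}$ such that $\nu(z)>1$ for only finitely many $z$.
These points are called \emph{singular}, and the values of $\nu$ at them form the
\emph{signature} of $\Orb$. A non-constant rational function $f$ is a
\emph{covering map} $\Orb_1\to\Orb_2$ if
\begin{equation}\label{def}
\nu_2(f(z))=\nu_1(z)\deg_zf,\qquad z\in\CP.
\end{equation}

For a real function $u$ on $\CP$ put
\[
f^*u(z)=u(f(z))\deg_zf .
\]
The operator $f^*$ is linear, $(f\circ g)^*=g^*f^*$, and
\begin{equation}\label{sum}
\sum_{t\in f^{-1}(z)}f^*u(t)=u(z)\deg f .
\end{equation}
We call $w=1/\nu$ the \emph{weight} of $\Orb$, with $1/\infty=0$. In terms of
weights, \eqref{def} reads $f^*w_2=w_1$.

If $A:\Orb\to\Orb$ is a covering map of degree $d\ge2$, then the Riemann--Hurwitz
formula shows that $\chi=2-\sum_z(1-w(z))$ satisfies $\chi=d\chi$. Hence
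$\sum_z(1-w(z))=2$, and the solutions of this equation are the signatures
\begin{equation}\label{list}
(\infty,\infty),\quad(2,2,\infty),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),
\quad(2,2,2,2).
\end{equation}

\begin{lemma}\label{cov}
If $A:\Orb_1\to\Orb_1$ and $B:\Orb_2\to\Orb_2$ are covering maps of degree
$d\ge2$, then every semiconjugacy $X$ from $B$ to $A$ is a covering map
$\Orb_2\to\Orb_1$.
\end{lemma}

\begin{proof}
The function $u=X^*w_1-w_2$ vanishes outside a finite set, and $B^*u=u$ because
$B^*X^*=X^*A^*$. By \eqref{sum}, $\sum|u|=\sum B^*|u|=d\sum|u|$. Thus $u=0$.
\end{proof}

An \emph{$l$-differential} is an expression $\omega=R(z)\,dz^l$, where $l\ge1$
and $R\ne0$ is a rational function. Its pullback is
$f^*\omega=R(f(z))f'(z)^l\,dz^l$. Any divisor of degree $-2l$ on $\CP$ is the
divisor of an $l$-differential, unique up to a constant factor. Call the function
$w(z)=1+\frac1l\ord_z\omega$ the \emph{weight} of $\omega$. Then $f^*\omega$ has
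weight $f^*w$, since
\[
l+\ord_zf^*\omega=(l+\ord_{f(z)}\omega)\deg_zf .
\]

\begin{lemma}\label{uni}
Let $\omega$ be an $l$-differential, and let $F$, $G$ be non-constant rational
functions with $F^*\omega=G^*\omega$. If $F(p)=G(p)=r$ for some $p$, and $\omega$
has weight $1/l$ at $r$, then $F=G$.
\end{lemma}

\begin{proof}
We may take $p=r=0$. Near the origin $\omega=z^{1-l}h(z)^l\,dz^l$, where
$h=\sum_{k\ge0}h_kz^k$ and $h_0\ne0$. Therefore the function
\[
\varphi(z)=\Bigl(\int_0^z\omega^{1/l}\Bigr)^l
=z\Bigl(\sum_{k\ge0}\frac{h_kz^k}{k+1/l}\Bigr)^l
\]
is single-valued and injective near the origin. A change of variable gives
$\varphi(F(z))=\bigl(\int_0^z(F^*\omega)^{1/l}\bigr)^l$ for small $z$, and
likewise for $G$. So $\varphi\circ F=\varphi\circ G$ near the origin, whence
$F=G$.
\end{proof}

\begin{theorem}\label{rig}
Let $A:\Orb_1\to\Orb_1$ and $B:\Orb_2\to\Orb_2$ be mutually semiconjugate covering
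maps of degree $d\ge2$. Then $\Orb_1$ and $\Orb_2$ have the same signature. If it
is not $(2,2,2,2)$, then $A$ and $B$ are conjugate.
\end{theorem}

\begin{proof}
By Lemma \ref{cov}, the two semiconjugacies are covering maps
$X:\Orb_2\to\Orb_1$ and $Y:\Orb_1\to\Orb_2$. It follows from \eqref{def} that
$\nu_1$ and $\nu_2$ have the same largest finite value $l\ge1$, and that both or
neither take the value $\infty$. These two data distinguish the entries of
\eqref{list}, so the signatures agree. Assume from now on that they differ from
$(2,2,2,2)$.

Put $S_i=\{z:\nu_i(z)=l\}$. By \eqref{def} and the maximality of $l$,
\[
A(S_1)\subset S_1,\quad B(S_2)\subset S_2,\quad
X(S_2)\subset S_1,\quad Y(S_1)\subset S_2 .
\]
Semiconjugacies send fixed points to fixed points, so $B$ has a fixed point in
$S_2$ exactly when $A$ has one in $S_1$. Choose $p\in S_2$ and $q\in S_1$, taking
fixed points if they exist. In either case $B(p)=p$ if and only if $A(q)=q$.
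We claim that some M\"obius transformation $\mu$ satisfies
\begin{equation}\label{mu}
\mu^*w_1=w_2,\qquad\mu(p)=q,\qquad\mu(B(p))=A(q).
\end{equation}
If $l>1$, each orbifold has three singular points. The assignment $p\mapsto q$,
$B(p)\mapsto A(q)$ extends to a bijection between these triples which preserves
ramification, and this bijection defines $\mu$. If $l=1$, place the two singular
points of $\Orb_2$ at $0$ and $\infty$. Then $B$ has no zeros or poles elsewhere,
so $B=cz^{\pm d}$ has a fixed point in $S_2=\C\setminus\{0\}$. Hence $p$ and $q$
are fixed, and we let $\mu$ send $0,\infty$ to the singular points of $\Orb_1$ and
$p$ to $q$.

The numbers $l(w_1(z)-1)$ are integers with sum $-2l$, by \eqref{list}. Thus there
is an $l$-differential $\omega$ of weight $w_1$. Differentials of equal weight are
proportional, so $A^*\omega=a\omega$ and $\mu^*\omega=bX^*\omega$ for some
constants $a$, $b$. Consequently,
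\[
(\mu\circ B)^*\omega=bB^*X^*\omega=bX^*A^*\omega=a\mu^*\omega
=(A\circ\mu)^*\omega .
\]
By \eqref{mu}, both $\mu\circ B$ and $A\circ\mu$ send $p$ to $A(q)\in S_1$, where
$\omega$ has weight $1/l$. Lemma \ref{uni} gives $\mu\circ B=A\circ\mu$.
\end{proof}

\section{Equivalence and primitive semiconjugacies}

Let $X$ be a semiconjugacy from $B$ to $A$. The fields
\[
K_n=\C(X,B^{\circ n}),\qquad n\ge0,
\]
decrease from $K_0=\C(z)$ and are finite extensions of $\C(X)$, so they are
eventually equal. We write $\delta(X)$ for the degree $[K_n:\C(X)]$ with $n$ large.
This number depends on $B$ too, which will always be clear from the context.

\begin{lemma}\label{red}
Let $X$ be a semiconjugacy from $B$ to $A$.
\begin{itemize}
\item[\rm(a)] There is a primitive semiconjugacy of degree $\delta(X)$ from some
$B'\sim B$ to $A$.
\item[\rm(b)] If $Y$ is a semiconjugacy from $C$ to $B$, then
$\delta(X\circ Y)\ge\delta(X)\delta(Y)$.
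\end{itemize}
\end{lemma}

\begin{proof}
(a) By the L\"uroth theorem $K_n=\C(W_n)$, where we take $W_0=z$. The function
$W_n\circ B$ generates $\C(X\circ B,B^{\circ(n+1)})$, and
$X\circ B=A\circ X$ lies in $\C(X)$. Hence
\begin{equation}\label{K}
K_{n+1}=\C(X,W_n\circ B).
\end{equation}
We can therefore find rational functions $X_n$, $V_n$, $U_n$ with
\[
X=X_n\circ W_n,\qquad W_{n+1}=V_n\circ W_n,\qquad W_n\circ B=U_n\circ W_{n+1}.
\]
The function $B_n=U_n\circ V_n$ satisfies, and is determined by, the equation
$B_n\circ W_n=W_n\circ B$. In particular $B_0=B$, and $B_{n+1}=V_n\circ U_n$
because $V_n\circ U_n\circ W_{n+1}=W_{n+1}\circ B$. Thus $B_n\sim B$. Cancelling
$W_n$ in $A\circ X=X\circ B$ shows that $X_n$ is a semiconjugacy from $B_n$ to $A$.
For large $n$ its degree is $\delta(X)$, and \eqref{K} becomes
$\C(W_n)=\C(X_n\circ W_n,B_n\circ W_n)$, which says that $X_n$ is primitive.

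(b) Take $n$ large. Since $B^{\circ n}\circ Y=Y\circ C^{\circ n}$, there is a tower
\[
\C(X\circ Y)\ \subset\ M=\C(X\circ Y,B^{\circ n}\circ Y)\ \subset\
\C(X\circ Y,C^{\circ n}).
\]
The lower step has degree $\delta(X)$. The degree of the upper step is that of the
element $C^{\circ n}$ over $M$. This is at least its degree over the larger field
$\C(Y)$, which is $\delta(Y)$.
\end{proof}

\begin{lemma}\label{count}
Let $X$ be a primitive semiconjugacy from $B$ to $A$, let $d=\deg A$, and let
$m(z)$ be the number of distinct points in $X^{-1}(z)$. Then
\[
0\le A^*m-m\le2d-2 .
\]
\end{lemma}

\begin{proof}
Since $\C(X,B)=\C(z)$, the map $t\mapsto(X(t),B(t))$ is injective outside a finite
set. So for all but finitely many $y$ the function $X$ maps the $d$ points of
$B^{-1}(y)$ injectively into, and hence onto, $A^{-1}(X(y))$. Counted with
multiplicities, these two fibers are unordered $d$-tuples which depend continuously
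on $y$. Therefore $X$ carries the first tuple to the second for every $y\in\CP$.
In other words,
\[
\deg_zA=\sum_{t:\ X(t)=z,\ B(t)=y}\deg_tB\qquad\text{whenever } A(z)=X(y).
\]
Fix $z$ and add these equalities over the $m(A(z))$ possible values of $y$. Each
$t\in X^{-1}(z)$ occurs exactly once, so
\[
A^*m(z)-m(z)=\sum_{t\in X^{-1}(z)}(\deg_tB-1).
\]
The right side lies between $0$ and $2d-2$ by the Riemann--Hurwitz formula.
\end{proof}

\begin{theorem}\label{lim}
Let $A$ be a rational function of degree $d\ge2$. Suppose that there are primitive
semiconjugacies $X_k$ from some functions $B_k$ to $A$ with $\deg X_k\to\infty$.
Then $A:\Orb\to\Orb$ is a covering map for some orbifold $\Orb$.
\end{theorem}

\begin{proof}
Define $w_k:\CP\to[0,1]$ by $w_k(z)=\#X_k^{-1}(z)/\deg X_k$. Lemma \ref{count} and
the Riemann--Hurwitz formula for $X_k$ give
\[
|A^*w_k-w_k|\le\frac{2d-2}{\deg X_k},\qquad
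\sum_z(1-w_k(z))=2-\frac{2}{\deg X_k}.
\]
All the $w_k$ equal $1$ outside one countable set, so a subsequence converges
pointwise. Its limit $w:\CP\to[0,1]$ satisfies
\begin{equation}\label{w}
A^*w=w,\qquad\sum_z(1-w(z))\le2 .
\end{equation}

It remains to see that $w$ is the weight of an orbifold. Fix $z$ with $w(z)>0$, and
let $\varepsilon$ be the distance from $1$ to the nearest integer multiple of
$w(z)$. For $s\ge1$ let $P_s$ be the preimage of $z$ under $A^{\circ s}$. Since
$(A^{\circ s})^*w=w$, the values of $w$ on $P_s$ are integer multiples of $w(z)$,
and by \eqref{sum} they add up to $d^sw(z)$. As $w\le1$, it follows that
$\#P_s\ge d^sw(z)$, and so
\[
2\ge\sum_{t\in P_s}(1-w(t))\ge\varepsilon\,d^sw(z).
\]
This holds for all $s$, whence $\varepsilon=0$ and $1/w(z)$ is an integer. Thus
$\nu=1/w$ takes values in $\{1,2,\dots,\infty\}$, and by \eqref{w} it exceeds $1$
at no more than four points.
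\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be a semiconjugacy from $B$ to $A$, and $Y$ a semiconjugacy from $A$ to $B$.
If $\delta(X)=1$, then Lemma \ref{red}(a) makes $A$ conjugate to some $B'\sim B$,
contrary to $A\not\sim B$. So $\delta(X)\ge2$. By Lemma \ref{red}(b), the
semiconjugacies $(X\circ Y)^{\circ k}$ from $A$ to $A$ and $(Y\circ X)^{\circ k}$
from $B$ to $B$ both have $\delta\ge2^k$. Lemma \ref{red}(a) now provides primitive
semiconjugacies of arbitrarily large degree to $A$ and to $B$. By Theorem
\ref{lim}, there are orbifolds for which $A:\Orb_1\to\Orb_1$ and
$B:\Orb_2\to\Orb_2$ are covering maps. Since $A$ and $B$ are not conjugate, both
orbifolds have signature $(2,2,2,2)$ by Theorem \ref{rig}.
\end{proof}

\end{document}
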